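\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\glmn}{g^{\la}_{\mu,\nu}}
\newcommand{\clmn}{c^{\la}_{\mu,\nu}}
\newcommand{\ab}[1]{\left\langle#1\right\rangle}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
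\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\md}{md}

\title[Hook formulas for Jack polynomials]{Hook formulas and positivity for Littlewood-Richardson coefficients of Jack polynomials beyond multiplicity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1989, Stanley conjectured that the Littlewood-Richardson coefficients $\ab{J_\mu J_\nu,J_\la}$ for Jack polynomials are polynomials in $\al$ with nonnegative integer coefficients, and he asked how his hook product formula for multiplicity one might extend to higher multiplicities. We prove that every such coefficient is an alternating sum of products of upper and lower hooks, and that one sum serves for all placements of the connected components of $\la/\mu$. This yields the General Structure and Windowing conjectures of Mickler for all triples of partitions. We also prove Stanley's positivity conjecture when $\nu$ is a hook and $\la,\mu$ are arbitrary, a family in which the multiplicities are unbounded. Both results come from writing the coefficient as a multidegree.
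\end{abstract}

\maketitle

\section*{Introduction}

The Jack polynomials $J_\la$ form an orthogonal basis of the ring of symmetric functions. They depend on a parameter $\al$, and at $\al=1$ they are multiples of the Schur functions. The quantities
$$\glmn(\al)=\ab{J_\mu J_\nu,J_\la}$$
therefore deform the classical Littlewood-Richardson coefficients $\clmn$. Stanley \cite{S} conjectured that $\glmn$ always has nonnegative integer coefficients, and that it is a product of upper and lower hooks when $\clmn=1$. Integrality follows from the work of Knop and Sahi \cite{KS}.

Most of the work on these conjectures concerns multiplicity one. Product formulas were found by Stanley for rows and columns \cite{S}, by Cai and Jing for rectangles \cite{CJ}, by Naqvi for partitions with at most three parts \cite{Na}, and in further cases by Matveev and Wei \cite{MW} and by Alexandersson and Mickler \cite{AM}. When $\clmn>1$, the natural guess is that $\glmn$ is a sum of $\clmn$ hook products, but an example of Stanley and Hanlon shows that this is false. The problem of finding a replacement, and of deducing positivity from it, is raised at the end of both \cite{S} and \cite{Na}.

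Mickler \cite{Mi1} proposed such a replacement. He conjectured that $\glmn$ is always an integer combination of hook products. He conjectured further that the same combination remains valid when the components of $\la/\mu$ are moved apart, a property he calls \emph{windowing}. It is this second statement that makes the first one restrictive. The case of a rectangular window follows from work of Bravi and Gandini \cite{BG}, and the family containing $g^{321}_{21,21}$ is studied in detail in \cite{Mi1,Mi2}.

In this work we prove both of Mickler's conjectures for all triples, and show that the combination can be chosen with alternating signs (Theorem \ref{thm:rule}). We then prove Stanley's positivity conjecture whenever $\nu$ is a hook (Theorem \ref{thm:hook}). The multiplicities in this family are arbitrary binomial coefficients. As far as we know, it is the first family with unbounded multiplicities for which positivity of the coefficients in $\al$ has been established. We do not prove the positivity conjecture in general, and Section \ref{sec:future} explains where our method stops.

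Our approach is geometric. We show that $\glmn$ is, up to sign, the local multidegree of the correspondence which sends two finite subschemes of the plane to their union. The hooks appear as tangent weights. This variety is Lagrangian, which gives the alternating formula, and its singularity depends only on $\nu$ and on the components of $\la/\mu$, which gives windowing. Positivity comes from a second degeneration, which separates the positive weights from the negative ones.

Several ingredients have earlier sources. The link between Jack polynomials and Hilbert schemes is due to Nakajima \cite{N2} and Li, Qin and Wang \cite{LQW}, and correspondences of this kind go back to Grojnowski \cite{Gr} and Nakajima \cite{N1}. Mickler \cite{Mi3} has recently used equivariant classes on Hilbert schemes to explain congruences among the $\glmn$. That such matrix coefficients are governed by the contents of $\la/\mu$ is familiar from the shuffle algebra \cite{FT}, whose relation to the commuting variety is developed in \cite{GZ}.

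Section \ref{sec:prelim} collects background, and Section \ref{sec:stan} states the conjectures and our theorems. Section \ref{sec:lem} contains the two degeneration lemmas. Theorems \ref{thm:rule} and \ref{thm:hook} are proved in Sections \ref{sec:rule} and \ref{sec:hook}, which can be read independently. Section \ref{sec:future} discusses further directions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Partitions}
We draw Young diagrams in English notation, so that the box $b=(i,j)$ lies in row $i$ and column $j$. Its \emph{arm} and \emph{leg} are $a_\la(b)=\la_i-j$ and $\ell_\la(b)=\la'_j-i$. We use these formulas even when $b\notin\la$. For $b\in\la$, the \emph{hook length} is $a_\la(b)+\ell_\la(b)+1$, and the \emph{upper} and \emph{lower hooks} are
$$h^*_\la(b)=\al(a_\la(b)+1)+\ell_\la(b),\qquad h_*^\la(b)=\al\, a_\la(b)+\ell_\la(b)+1.$$
Their difference is always
$$\hbar=\al-1.$$
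We write $H^*_\la$ and $H_*^\la$ for the products of all upper and all lower hooks.

The \emph{content} of a box is $c(i,j)=\al(j-1)-(i-1)$. If the row of $b$ ends in a box of content $v$ and its column ends in a box of content $v'$, then
\begin{equation}\label{eq:hookcont}
h^*_\la(b)=v-v'+\al,\qquad h_*^\la(b)=v-v'+1.
\end{equation}
The \emph{components} of a skew diagram are its edge-connected components, numbered from top to bottom. No two of them share a row or a column.

\subsection{Jack Polynomials}
Our reference is \cite[Ch.~VI]{M}. The scalar product is given on power sums by $\ab{p_\rho,p_\tau}=\delta_{\rho\tau}z_\rho\al^{\ell(\rho)}$. The integral and monic Jack polynomials are related by $J_\la=H_*^\la P_\la$, and $\ab{J_\la,J_\la}=j_\la=H^*_\la H_*^\la$. Thus for any symmetric function $f$,
\begin{equation}\label{eq:JP}
\ab{J_\mu f,J_\la}=H_*^\mu H^*_\la\cdot(\text{coefficient of }P_\la\text{ in }P_\mu f).
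\end{equation}
The skew function $J_{\la/\mu}$ is defined by $\ab{J_{\la/\mu},f}=\ab{J_\la,J_\mu f}$. Transposition gives
\begin{equation}\label{eq:dual}
g^{\la'}_{\mu',\nu'}(\al)=\al^{2|\la|}\glmn(1/\al),\qquad j_{\la'}(\al)=\al^{2|\la|}j_\la(1/\al).
\end{equation}

Let $\phi_\la(b)=h_*^\la(b)/h^*_\la(b)$ for $b\in\la$, and $\phi_\la(b)=1$ otherwise. Let $e_q$ be the elementary symmetric function and $Q_p=J_{(p)}/H^*_{(p)}$. The Pieri rules \cite[VI.6.24]{M} are
\begin{equation}\label{eq:pieri}
P_\mu Q_p=\sum_\ka P_\ka\prod_{\substack{\text{column of }b\\ \text{meets }\ka/\mu}}\frac{\phi_\ka(b)}{\phi_\mu(b)},
\qquad
P_\ka e_q=\sum_\la P_\la\prod_{\substack{\text{row of }b\\ \text{misses }\la/\ka}}\frac{\phi_\la(b)}{\phi_\ka(b)},
\end{equation}
where $\ka/\mu$ runs over horizontal $p$-strips and $\la/\ka$ over vertical $q$-strips.

\subsection{Multidegrees}
Let a torus act on a smooth complex variety $X$ with a fixed point $o$, and let $Y\subset X$ be an invariant closed subscheme of pure dimension. We write $[Y]_o$ for the restriction to $o$ of the equivariant class of $Y$. It is zero if $o\notin Y$. When $X$ is a representation and $o=0$, it is the \emph{multidegree} $[Y]$. For a representation $V$, let $e(V)$ be the product of its weights. We use the localization formula and the following standard facts (see \cite{Bri} and \cite[Ch.~8]{MS}).

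\begin{itemize}
\item[(M1)] An invariant subspace $V'\subset V$ has multidegree $e(V/V')$. Multidegrees are additive on cycles, multiplicative on products, and constant in invariant flat families.
\item[(M2)] $[Y]_o$ is the multidegree of the tangent cone of $Y$ in $T_oX$. Hence
$$[Y]_o=e(T_oX/T_oY)\,\md(Y,o),$$
where $\md(Y,o)$ is the multidegree of the tangent cone in the Zariski tangent space $T_oY$. An equivariant smooth morphism preserves $\md$, since it pulls back the tangent cone along a surjection of tangent spaces.
\item[(M3)] If $Y\subset V$ is a variety and $t$ is a nonzero equivariant rational map from $Y$ to a line of weight $w$, then $[\operatorname{div}t]=w[Y]$.
\end{itemize}

\subsection{Hilbert Schemes}
Let $R=\C[x,y]$, and let $\Hilb_n$ be the Hilbert scheme of ideals of colength $n$ in $R$ (see \cite{N1}). It is smooth and irreducible of dimension $2n$. It has a symplectic form which equals $\sum dx_i\wedge dy_i$ on sets of $n$ distinct points. For a partition $\rho$ of $n$, the subschemes whose points have multiplicities $\rho_1,\rho_2,\ldots$ form an irreducible set of dimension $n+\ell(\rho)$ \cite{Br}. We call its closure $S_\rho$.

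The torus $T=(\C^*)^2$ acts on the plane. We denote the two tangent weights at the origin by $\al$ and $-1$, so that the weight lattice is $\Z\al\oplus\Z$ and multidegrees become polynomials in $\al$. The box $b=(i,j)$ stands for the monomial $x^{j-1}y^{i-1}$, which has weight $-c(b)$. The fixed points of $\Hilb_n$ are the ideals $I_\la$ spanned by the monomials outside $\la$.

Write $\chi(M,M')=\sum_i(-1)^i\Ext^i_R(M,M')$, and let
$$E_{\mu\la}=\chi(R,R)-\chi(I_\mu,I_\la).$$
By \cite[\S3]{CO}, this is the character of a representation of $T$ with weights
\begin{equation}\label{eq:E}
\al(a_\mu(b)+1)+\ell_\la(b)\quad(b\in\mu),\qquad -\al\,a_\la(b)-\ell_\mu(b)-1\quad(b\in\la).
\end{equation}
The tangent space at $I_\la$ is $T_\la=E_{\la\la}$. Its weights are $h^*_\la(b)$ and $-h_*^\la(b)$, so $e(T_\la)=(-1)^{|\la|}j_\la$.

Finally, let $\sigma_\rho$ be the equivariant class of $S_\rho$ multiplied by $|\mathrm{Aut}\,\rho|$, the product of the factorials of the multiplicities in $\rho$. These classes form Nakajima's basis. The identification of fixed points with Jack polynomials (\cite{N2,LQW}; see also \cite[\S3.7]{CO}) says that
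\begin{equation}\label{eq:nak}
\sigma_\rho|_{I_\la}=\al^{-\ell(\rho)}\ab{p_\rho,J_\la}.
\end{equation}

\section{Stanley's Conjectures}\label{sec:stan}

\subsection{Statement of Conjectures}
We always assume that $\mu\subset\la$ and $|\la|=|\mu|+|\nu|$, since otherwise $\glmn=0$.

\begin{conj}[Stanley {\cite[Conj.~8.3]{S}}]\label{conj:stan}
$\glmn(\al)$ is a polynomial with nonnegative integer coefficients.
\end{conj}

The following terminology is Mickler's.

\begin{defn}
A \emph{Stanley diagram} $\D$ for $(\la,\mu,\nu)$ is a choice of ``upper'' or ``lower'' for each of the $2|\la|$ boxes of $\la$, $\mu$ and $\nu$. Its \emph{value} is the product of the chosen hooks. Its \emph{weight} $\wt(\D)$ is the number of lower choices minus $|\la|$. A \emph{Stanley sum} is an integer combination of Stanley diagrams, and its value and weight are defined by linearity. A \emph{rule} is a Stanley sum of weight zero and value $\glmn$.
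\end{defn}

In this language, Stanley's product conjecture \cite[Conj.~8.5]{S} says that when $\clmn=1$ there is a rule consisting of a single diagram.

A \emph{window} for $\la/\mu$ is the intersection of a set of rows with a set of columns, chosen so that it contains $\la/\mu$. Deleting all other rows and columns from $\la$ and $\mu$ leaves a smaller pair of partitions, the \emph{windowed pair}. For the smallest window, we call this pair the \emph{reduction} $(\bar\la,\bar\mu)$ of $(\la,\mu)$. Two pairs have the same reduction exactly when their skew diagrams have the same components in the same order. The \emph{window factor} is the product, over the boxes $b\in\mu$ outside the window, of
\begin{equation}\label{eq:F}
\begin{cases}
h_*^\mu(b)\,h^*_\la(b)&\text{if the column of $b$ misses }\la/\mu,\\
h^*_\mu(b)\,h_*^\la(b)&\text{if the row of $b$ misses }\la/\mu.
\end{cases}
\end{equation}
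The two expressions agree when both apply. We write $F_{\la\mu}$ for the window factor of the smallest window.

\begin{conj}[Mickler \cite{Mi1}]\label{conj:mick}\leavevmode
\begin{enumerate}
\item \emph{(General Structure.)} Every triple has a rule.
\item \emph{(Windowing.)} For every window, the windowed triple has a rule which becomes a rule for $(\la,\mu,\nu)$ when its hooks are measured in $\la,\mu,\nu$ and it is multiplied by the window factor.
\end{enumerate}
\end{conj}

\subsection{Main Theorems}
If $\D$ is a Stanley diagram for $(\bar\la,\bar\mu,\nu)$, we write $[\D]_{\la\mu}$ for the product of its hooks, measured at the corresponding boxes of $\la,\mu,\nu$.

\begin{thm}\label{thm:rule}
Fix a reduction $(\bar\la,\bar\mu)$ and a partition $\nu$ of $|\bar\la|-|\bar\mu|$. There are integers $c_\D$, indexed by the Stanley diagrams for $(\bar\la,\bar\mu,\nu)$, such that
\begin{equation}\label{eq:rule}
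\glmn(\al)=F_{\la\mu}\sum_\D c_\D\,[\D]_{\la\mu}
\end{equation}
for every pair $(\la,\mu)$ with this reduction. They can be chosen to satisfy either one of the following conditions.
\begin{enumerate}
\item[(a)] $(-1)^{\wt(\D)}c_\D\geq0$ for all $\D$.
\item[(b)] $\sum_\D c_\D\wt(\D)=0$.
\end{enumerate}
In particular, Conjecture \ref{conj:mick} is true.
\end{thm}

The last assertion follows from (b). Indeed, every windowed pair has the same reduction as $(\la,\mu)$, and each factor \eqref{eq:F} consists of one upper and one lower hook.

\begin{thm}\label{thm:hook}
Let $\nu=(p+1,1^q)$ be a hook, and let $\la,\mu$ be arbitrary. Then $\glmn(\al)$ is a sum of terms, each of which is a product of $|\la|$ upper hooks and $|\la|$ lower hooks of boxes of $\la,\mu,\nu$. In particular, Conjecture \ref{conj:stan} is true whenever $\mu$ or $\nu$ is a hook.
\end{thm}

The terms here need not be Stanley diagrams, since a box may contribute both of its hooks or neither. This freedom is what removes the signs. An exact formula for the coefficient is given in Proposition \ref{prop:hookformula}.

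\begin{expl}
For $\la=(3,2,1)$ and $\mu=\nu=(2,1)$ we have $\clmn=2$ and
\begin{align*}
\glmn&=6\al^4(2\al+1)(\al+2)(2\al^2+11\al+2)\\
&=6\cdot\al^4(2\al+1)^2\cdot1^4(\al+2)^2\;+\;36\cdot\al^5(2\al+1)\cdot1^5(\al+2).
\end{align*}
The example of Stanley and Hanlon, $\la=(4,2,1)$, $\mu=(3,1)$, $\nu=(2,1)$, is also covered by Theorem \ref{thm:hook}.
\end{expl}

\section{Main Lemmas}\label{sec:lem}

Each theorem rests on one degeneration. The first uses the principle that limits of Lagrangian subvarieties are Lagrangian (compare \cite[\S3.4]{MO}).

\begin{lem}\label{lem:lag}
Let a torus act on a smooth variety $X$ of dimension $2k$, scaling a symplectic form $\omega$. Suppose that at a fixed point $o$ the form pairs the tangent weights $w_i$ and $\hbar-w_i$, for $1\leq i\leq k$. If $Y\subset X$ is an invariant closed Lagrangian subvariety, then
$$[Y]_o=\sum_{S\subset\{1,\ldots,k\}}m_S\prod_{i\in S}w_i\prod_{i\notin S}(\hbar-w_i)$$
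for some nonnegative integers $m_S$.
\end{lem}

\begin{proof}
We first recall why isotropy passes to limits. Let $\mathcal Y$ be the closure of a family of subvarieties $Y_s$, $s\neq0$, and let $\Omega$ be a $2$-form on the ambient total space, regular at $s=0$, which vanishes on each $Y_s$. Then $\Omega\wedge ds=0$ on $\mathcal Y$. On the normalization of $\mathcal Y$, near a general point of a component of $\{s=0\}$, we have $s=z^d$ for a local coordinate $z$. Hence $\Omega\wedge dz=0$, and $\Omega$ vanishes on that component.

Apply this to the dilations of $Y$ in analytic coordinates $\xi$ centered at $o$, with $\Omega=\sum\omega_{ij}(s\xi)\,d\xi_i\wedge d\xi_j$. It shows that the tangent cone of $Y$ is Lagrangian in $T_oX$.

Now choose linear coordinates $\xi_i,\eta_i$ on $T_oX$, dual to vectors of weights $w_i$ and $\hbar-w_i$, with $\omega=\sum d\xi_i\wedge d\eta_i$. For $i=1,\ldots,k$ in turn, replace the cone by its flat limit under the action $(\xi_i,\eta_i)\mapsto(s\xi_i,s^{-1}\eta_i)$. This does not change the multidegree. The result is an effective Lagrangian cycle whose components are invariant under dilation and under all $k$ actions. On a component, evaluating $\omega$ on the Euler field and on $\xi_i\partial_{\xi_i}-\eta_i\partial_{\eta_i}$ gives $\xi_i\eta_i=0$. Having dimension $k$, the component is therefore the subspace cut out by one coordinate from each pair. The lemma follows from (M1) and (M2).
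\end{proof}

A multidegree is a positive sum of products of weights, but when the weights have both signs these products may cancel. The second lemma gives a condition under which they all have the same sign.

\begin{lem}\label{lem:pm}
Let $V=V^+\oplus V^-$ be a representation of a torus, and suppose that some one-parameter subgroup $\zeta$ has positive weights on $V^+$ and negative weights on $V^-$. Let $Y\subset V$ be an invariant closed subvariety of pure dimension $d^++d^-$, with
$$\dim(Y\cap V^+)\leq d^+,\qquad \dim(Y\cap V^-)\leq d^-.$$
Then $[Y]$ is a sum of terms, each a product of $\dim V^+-d^+$ weights of $V^+$ and $\dim V^--d^-$ weights of $V^-$.
\end{lem}

\begin{proof}
Let $Y_s=\{(\zeta(s)v^+,v^-):(v^+,v^-)\in Y\}$, and let $Y_\infty$ be the flat limit as $s\to\infty$. Take a point $(v^+,v^-)$ of $Y_\infty$, and write it as the limit of points $(v_i^+,v_i^-)\in Y_{s_i}$ with $s_i\to\infty$. Then $Y$ contains $(\zeta(s_i)^{-1}v_i^+,v_i^-)$, which tends to $(0,v^-)$. By invariance, $Y$ also contains $(v_i^+,\zeta(s_i)v_i^-)$, which tends to $(v^+,0)$. Hence, as sets,
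$$Y_\infty\subset(Y\cap V^+)\times(Y\cap V^-).$$
Since $Y_\infty$ has pure dimension $d^++d^-$, each of its components is a product $Y^+\times Y^-$ of invariant subvarieties $Y^\pm\subset V^\pm$ of dimension $d^\pm$. A Gr\"obner degeneration turns each factor into an effective sum of coordinate subspaces, and (M1) applies.
\end{proof}

\section{Proof of the Hook Formula}\label{sec:rule}

Throughout this section $l=|\mu|$ and $n=|\nu|$. For a representation $V$, we write $V^\vee$ for the one obtained by replacing each weight $w$ by $\hbar-w$.

\subsection{The Union Correspondence}
Let $Z\subset\Hilb_l\times\Hilb_n\times\Hilb_{l+n}$ be the closure of
$$Z^\circ=\{(I,I',I\cap I'):I+I'=R\}.$$
It is irreducible of dimension $2|\la|$. Let $z=(I_\mu,I_\nu,I_\la)$.

\begin{prop}\label{prop:union}
$[Z]_z=(-1)^{|\la|}\glmn(\al)$.
\end{prop}

\begin{proof}
On $Z$, the zero-cycle of the third subscheme is the sum of the other two. Hence the projection $\pi:Z\to\Hilb_{l+n}$ is proper. We claim that
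\begin{equation}\label{eq:mult}
\pi_*\big((\sigma_\rho\times\sigma_\tau)\cap[Z]\big)=\sigma_{\rho\cup\tau}.
\end{equation}
Put $d=\ell(\rho)+\ell(\tau)$. The left side is a class of dimension $l+n+d$. It is supported on the subschemes whose multiplicities are obtained by merging parts of $\rho\cup\tau$. This set consists of $S_{\rho\cup\tau}$ and pieces of smaller dimension, so the class is an integer multiple of the class of $S_{\rho\cup\tau}$.

We compute the multiple at a general point of $S_{\rho\cup\tau}$. This subscheme has $d$ distinct points, so any pair in $S_\rho\times S_\tau$ lying over it has disjoint supports and belongs to $Z^\circ$. Now $Z^\circ$ is an open subset of $\Hilb_l\times\Hilb_n$, and on it $S_\rho\times S_\tau\to S_{\rho\cup\tau}$ has degree $|\mathrm{Aut}(\rho\cup\tau)|/(|\mathrm{Aut}\,\rho||\mathrm{Aut}\,\tau|)$. This proves \eqref{eq:mult}.

Restricting \eqref{eq:mult} to $I_\la$ by localization and using \eqref{eq:nak}, we get
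$$\ab{p_\rho p_\tau,J_\la}=(-1)^{|\la|}\sum_{\mu,\nu}[Z]_{(I_\mu,I_\nu,I_\la)}\frac{\ab{p_\rho,J_\mu}}{j_\mu}\frac{\ab{p_\tau,J_\nu}}{j_\nu}.$$
By bilinearity, we may replace $p_\rho$ and $p_\tau$ by Jack polynomials.
\end{proof}

\subsection{The Module of a Skew Diagram}
Let $M=I_\mu/I_\la$. This $R$-module has the boxes of $\la/\mu$ as a basis, with $x$ moving a box to the right and $y$ moving it down. It is the direct sum of the modules of the components $D_1,\ldots,D_m$ of $\la/\mu$. As an ungraded module it therefore depends only on the reduction of $(\la,\mu)$.

To treat all pairs with a given reduction at once, let $\tilde T=T\times(\C^*)^m$, with new weights $u_1,\ldots,u_m$. We let it act on $M$ by giving the box $b$ in the $r$th component of $\bar\la/\bar\mu$ the weight $-c(b)-u_r$. The action of $T$ on $I_\mu/I_\la$ is recovered by specializing $u_r$ to the amount by which the contents of $D_r$ have been shifted. The differences $u_r-u_{r+1}$ can take any values in $\Z_{\geq0}\al+\Z_{\geq0}$.

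Split each of $E_{\mu\la}$ and $T_\mu+T_\la$ according to whether the indexing box lies inside or outside the smallest window:
$$E_{\mu\la}=E_{\rm in}+E_{\rm out},\qquad T_\mu+T_\la=T_{\rm in}+T_{\rm out}.$$
A box outside the window has $a_\la=a_\mu$ or $\ell_\la=\ell_\mu$. Comparing \eqref{eq:E} with \eqref{eq:F} gives
\begin{equation}\label{eq:out}
E_{\rm out}+E_{\rm out}^\vee=T_{\rm out},\qquad e(E_{\rm out}^\vee)=(-1)^{|\la|-|\bar\la|}F_{\la\mu}.
\end{equation}

The inside parts lift to $\tilde T$. If the row of a box meets $D_r$ and its column meets $D_s$, then its hooks are those in the reduction plus $u_r-u_s$, and this lifts $T_{\rm in}$. The weight of $E_{\rm in}$ indexed by $(i,j)$ is that of the matrix unit in $\End_\C(M)$ which sends
\begin{equation}\label{eq:units}
(i,\mu_i+1)\mapsto(\la'_j,j)\quad\text{for }(i,j)\in\mu,\qquad
(\mu'_j+1,j)\mapsto(i,\la_i)\quad\text{for }(i,j)\in\la,
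\end{equation}
and this lifts $E_{\rm in}$.

\begin{lem}\label{lem:K}
$K=E_{\rm in}-\End_R(M)$ is the character of a representation of $\tilde T$, and
$$K+K^\vee+\Ext^1_R(M,M)=T_{\rm in}.$$
\end{lem}

\begin{proof}
For the first claim, we show that an endomorphism is determined by its matrix entries at the positions \eqref{eq:units}. It suffices to show that a nonzero weight vector $f\in\End_R(M)$ has a nonzero entry at one of them. Such an $f$ translates boxes by a fixed vector, up to scalars.

Suppose that this translation does not decrease the column index. Among the boxes $b=(i,j)$ with $f(b)\neq0$, choose one with $j-i$ maximal, and let $b'$ be its translate. The box above $b$ is not in $\la/\mu$, for $f$ would be nonzero on it. Also $xf(b)=f(xb)=0$, so $b'$ is the last box in its row. Thus $b\mapsto b'$ is a position of the second kind in \eqref{eq:units}. If the translation decreases the column index, choose $j-i$ minimal instead. Then $b$ is the first box of $\la/\mu$ in its row and $b'$ is the last in its column, which gives a position of the first kind.

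For the second claim, Serre duality gives $\chi(I_\mu,M)^\vee=\chi(M,I_\mu)$ and $\Ext^2_R(M,M)=\End_R(M)^\vee$. Since $E_{\mu\la}=T_\mu+\chi(I_\mu,M)$, we have $E_{\mu\la}^\vee=E_{\la\mu}$, and so
$$E_{\mu\la}+E_{\mu\la}^\vee-T_\mu-T_\la=\chi(M,M)=\End_R(M)-\Ext^1_R(M,M)+\End_R(M)^\vee.$$
With \eqref{eq:out}, this proves the claim after every allowed specialization of $u$. Only finitely many weights of $\tilde T$ occur, they involve only differences of the $u_r$, and a suitable specialization keeps them distinct. Hence the claim holds for $\tilde T$.
\end{proof}

\subsection{A Lagrangian Slice}
Let $G=GL(M)$ and $\fg=\End_\C(M)$. The torus $\tilde T$ acts on $\fg^2$ by conjugation, twisted by the weights $\al$ and $-1$ on the two factors. It fixes the pair $(A_0,B_0)$ given by multiplication by $x$ and $y$.

Let $W^\circ\subset\Hilb_n\times\fg^2$ be the set of $(I',A,B)$ such that $A$ and $B$ commute, have $n$ distinct joint eigenvalues $(x_i,y_i)$, and $I'$ is the ideal of these points. Its closure $W$ is irreducible of dimension $n^2+n$ and invariant under $G$ and $\tilde T$. On $W^\circ$ we have $\tr(B\,dA)=\sum y_i\,dx_i$. Hence $W$ is Lagrangian for the difference of the symplectic form on $\Hilb_n$ and the form $\tr(dA\wedge dB)$. Put $w=(I_\nu,A_0,B_0)$.

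The groups $\Ext^i_R(M,M)$ are the cohomology of the Koszul complex
$$\fg\xrightarrow{d_0}\fg^2\xrightarrow{d_1}\fg,\qquad d_0(C)=([C,A_0],[C,B_0]),\qquad d_1(A,B)=[A,B_0]+[A_0,B].$$
Choose $\tilde T$-stable complements to $\im d_0$ and $\im d_1$. Let $\Sigma$ be the affine space through $(A_0,B_0)$ parallel to the first complement. Let $\Sigma_0\subset\Sigma$ be the locus where the component of $[A,B]$ in $\im d_1$ vanishes. Then $\Sigma_0$ is smooth at $(A_0,B_0)$, with tangent space $\Ext^1_R(M,M)$. It is also symplectic there, because $\ker d_1=(\im d_0)^\perp$.

Let $W_\Sigma=W\cap(\Hilb_n\times\Sigma)$, which lies in $\Hilb_n\times\Sigma_0$. The action map $G\times\Sigma\to\fg^2$ is smooth at $(1,A_0,B_0)$, with relative tangent space $\End_R(M)$. If $w\in W$, the same is true of its base change
\begin{equation}\label{eq:slice}
G\times W_\Sigma\to W.
\end{equation}
So near $w$, the scheme $W_\Sigma$ is reduced of pure dimension $n+\dim\End_R(M)$ and meets $W^\circ$ in a dense set. As $\dim\Ext^1_R(M,M)=2\dim\End_R(M)$, it is \emph{Lagrangian in} $\Hilb_n\times\Sigma_0$ near $w$. We write $[W_\Sigma]_w\in\Z[\al,u]$ for its class in this ambient space.

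\begin{prop}\label{prop:local}
After specializing $u$ according to $(\la,\mu)$, we have
$$\glmn(\al)=(-1)^{|\bar\la|}F_{\la\mu}\,e(K^\vee)\,[W_\Sigma]_w.$$
\end{prop}

\begin{proof}
Let $\mathcal C\subset\fg^2$ be the scheme of commuting pairs. Let $\mathcal N$ be the scheme of tuples $(I,A,B,\psi)$, where $I\in\Hilb_l$, $(A,B)\in\mathcal C$, and $\psi$ is a surjection from $I$ onto the $R$-module defined by $(A,B)$. It is a principal $G$-bundle over the scheme of nested pairs $\ker\psi\subset I$. The quotient map $I_\mu\to M$ gives a $T$-fixed point $o\in\mathcal N$.

\smallskip
\emph{Step 1: $\mathcal N\to\mathcal C$ is smooth at $o$, with relative tangent space $E_{\mu\la}$.}
We check the lifting criterion over Artin local rings, and may work over $\C[[x,y]]$. Take a Hilbert--Burch resolution $0\to L_1\xrightarrow{\Theta}L_0\to I_\mu\to0$. The flat deformations of $I_\mu$ are exactly the ideals of maximal minors of the lifts of $\Theta$, and such an ideal is the cokernel of the lift \cite[\S8]{Ha}.

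Let $\Lambda'\to\Lambda$ be a surjection of Artin local rings. Suppose we are given a deformation $M'$ of $M$ over $\Lambda'$, and a point of $\mathcal N$ over $\Lambda$ which deforms $o$ and has module $M'\otimes\Lambda$. This point is described by a lift $\Theta_\Lambda$ and a surjection $\psi:L_0\otimes\Lambda\to M'\otimes\Lambda$ with $\psi\Theta_\Lambda=0$. Lift $\psi$ to a surjection $\psi':L_0\otimes\Lambda'\to M'$. Since $M'$ is flat over $\Lambda'$, the kernel of $\psi'$ maps onto the kernel of $\psi$. We can therefore lift $\Theta_\Lambda$ to a matrix $\Theta'$ with $\psi'\Theta'=0$. This proves smoothness.

The relative tangent space $\mathcal T$ fits into an exact sequence
$$0\to\Hom_R(I_\mu,M)\to\mathcal T\to T_\mu\to\Ext^1_R(I_\mu,M).$$
The last map sends the deformation $\Theta+\epsilon\Theta_1$ to the class of $\psi\Theta_1\in\Hom(L_1,M)$. It is onto, because $\psi$ is onto and $\Theta_1$ is arbitrary. Hence $\mathcal T=T_\mu+\chi(I_\mu,M)=E_{\mu\la}$, which has dimension $2l+n$.

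\smallskip
\emph{Step 2: comparison with $Z$.}
Let $\tilde Z\to Z$ be the principal $G$-bundle whose fiber over $(I,I',I'')$ consists of the linear isomorphisms $I/I''\to M$. It is a closed subvariety of $\mathcal N\times_{\mathcal C}W$. If $w\notin W$, it follows that $z\notin Z$, and both sides of the proposition vanish. So assume $w\in W$. We claim that $\tilde Z=\mathcal N\times_{\mathcal C}W$ near $(o,w)$.

By Step 1, the fiber product is reduced near this point, and its part over $W^\circ$ is dense. Consider the fiber over a point of $W^\circ$, and the locus in it where $I$ has colength $k_i$ at the $i$th joint eigenvalue. These ideals form a family of dimension $2l-\sum_{k_i>0}(k_i+1)$. Each needs at most $k_i+1$ generators at the $i$th point, so $\psi$ depends on at most $n+\sum k_i$ parameters. The total is less than $2l+n$ unless every $k_i$ is zero. Thus the locus $I+I'=R$ is dense. On it $\ker\psi=I\cap I'$, which proves the claim.

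\smallskip
\emph{Step 3: comparison of classes.}
We now have $T$-equivariant smooth morphisms $Z\leftarrow\tilde Z\to W\leftarrow G\times W_\Sigma$ near our fixed points. Their relative tangent spaces are $\fg$, $E_{\mu\la}$ and $\End_R(M)$. Hence $\md(Z,z)=\md(W_\Sigma,w)$, and
$$T_zZ-T_wW_\Sigma=E_{\mu\la}-\End_R(M)=E_{\rm out}+K.$$
By \eqref{eq:out} and Lemma \ref{lem:K}, the two normal spaces are then related by
$$T_\mu+T_\nu+T_\la-T_zZ=E_{\rm out}^\vee+K^\vee+\big(T_\nu+\Ext^1_R(M,M)-T_wW_\Sigma\big).$$
So (M2) gives $[Z]_z=e(E_{\rm out}^\vee)\,e(K^\vee)\,[W_\Sigma]_w$. Now apply Proposition \ref{prop:union} and \eqref{eq:out}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rule}(a)]
The weights of $T_{\rm in}+T_\nu$ form pairs $\{h^*(b),-h_*(b)\}$ with sum $\hbar$, one for each box of $\bar\la,\bar\mu,\nu$. By Lemma \ref{lem:K}, some of these pairs make up $K+K^\vee$, and $e(K^\vee)$ contains one weight from each of them. The remaining pairs make up the tangent space of $\Hilb_n\times\Sigma_0$. Applying Lemma \ref{lem:lag} to $W_\Sigma$ and the torus $\tilde T$, we obtain
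$$e(K^\vee)\,[W_\Sigma]_w=\sum_\D m_\D\,(-1)^{\wt(\D)+|\bar\la|}\,[\D]_{\la\mu},$$
with nonnegative integers $m_\D$ which do not depend on $u$. By Proposition \ref{prop:local}, we may take $c_\D=(-1)^{\wt(\D)}m_\D$.
\end{proof}

\subsection{Normalizing the Weight}
It remains to change the Stanley sum into one of weight zero. Call a box \emph{internal} if it belongs to $\nu$, or if its row and column meet the same component $D_r$. The hooks of an internal box do not depend on $u$. The internal boxes attached to $D_r$ form partitions $\la^r\supset\mu^r$ with $\la^r/\mu^r=D_r$, and have the same arms and legs there.

We need a parity statement. For a self-conjugate partition $\la$, let $d(\la)$ be the multiset of its diagonal hook lengths.

\begin{lem}\label{lem:parity}
If $\nu$ and all $\la^r,\mu^r$ are self-conjugate and $\clmn$ is odd, then
$$d(\nu)\cup\bigcup_r d(\mu^r)=\bigcup_r d(\la^r).$$
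\end{lem}

\begin{proof}
For self-conjugate $\ka$, the irreducible representation $S^\ka$ of the symmetric group has an involution $\iota_\ka$ with $\iota_\ka\pi=\operatorname{sgn}(\pi)\,\pi\iota_\ka$. By a theorem of Frobenius, $\tr(\iota_\ka\pi)=0$ unless $\pi$ has cycle type $d(\ka)$ \cite[\S5.1]{FH}. For self-conjugate $\ka,\rho,\tau$, the map $f\mapsto\iota_\ka f(\iota_\rho\otimes\iota_\tau)$ is an involution on the space of equivariant maps $S^\rho\otimes S^\tau\to S^\ka$. Averaging over the Young subgroup shows that its trace vanishes unless $d(\ka)=d(\rho)\cup d(\tau)$. So $c^\ka_{\rho,\tau}$ is even unless this equality holds.

Now expand $\clmn$, the coefficient of $s_\nu$ in $\prod_r s_{\la^r/\mu^r}$, as a sum of products of Littlewood-Richardson coefficients over intermediate partitions. Conjugation pairs off equal terms, except for those in which every partition is self-conjugate. One such term must be odd, and we apply the previous paragraph to each of its factors.
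\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rule}(b)]
If $n=0$ there is nothing to prove. If $n=1$, the sum in \eqref{eq:rule} equals $\al$, which is one upper hook times one lower hook. Let $n\geq2$, and start from any integers $c_\D$ satisfying \eqref{eq:rule}.

Let $b_0$ be a corner of $\nu$, so its hooks are $\al$ and $1$. Let $b_1$ be another internal box, with arm $a$ and leg $\ell$. Write $U_i$ and $L_i$ for the upper and lower choices at $b_i$. With any fixed choice at the other boxes, the Stanley sum
$$U_1\big(aU_0+(\ell+1)L_0\big)-L_1\big((a+1)U_0+\ell L_0\big)$$
has value $0$ for all $u$, and weight $-(a+\ell)$. If some internal box has hook length $2$, we can therefore make the weight zero. Otherwise $\nu$ and all $\la^r,\mu^r$ are staircases. Then $\nu$ has a box of hook length $3$, and it suffices to show that the weight is even.

Let $\epsilon_\D(b)$ be $1$ if $\D$ is lower at $b$ and $-1$ if it is upper. The chosen hook is $\bar h_b-\epsilon_\D(b)\hbar/2$, where $\bar h_b$ is the mean of the two hooks. Put $\delta_b=\sum_\D c_\D\epsilon_\D(b)$. The weight is $\frac12\sum_b\delta_b$. Setting $\al=1$ in \eqref{eq:rule} gives $\sum c_\D=\clmn$, so $\delta_b\equiv\clmn\pmod2$.

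Fix $\al>0$ and integers $v_1>\cdots>v_m$. Insert rows so that $u_r-u_s=N(v_r-v_s)$, and let $N\to\infty$. We claim that
\begin{equation}\label{eq:asym}
\frac{\glmn}{F_{\la\mu}\prod_{b\text{ not internal}}\bar h_b}=\gamma+O(N^{-2}),\qquad \gamma=\Big\langle\prod_r J_{\la^r/\mu^r},J_\nu\Big\rangle.
\end{equation}
By linearity, we may replace $J_\nu$ on both sides by a product of elementary symmetric functions. Then \eqref{eq:JP} and \eqref{eq:pieri} give a sum over chains of vertical strips, and we examine each term box by box. The boxes outside the window contribute exactly $F_{\la\mu}$. A non-internal position in the window belongs to both $\mu$ and $\la$. It contributes $h_*^\mu h^*_\la$ times a bounded number of ratios $\phi_{\ka'}/\phi_\ka=1+O(N^{-2})$, and this equals the product of its two mean hooks times $1+O(N^{-2})$. The internal boxes contribute the corresponding terms for the separate shapes $\la^r/\mu^r$. These add up to $\gamma$, since the coproduct of $e_k$ is $\sum e_i\otimes e_{k-i}$. This proves \eqref{eq:asym}.

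Compare the terms of order $N^{-1}$ in \eqref{eq:rule} and \eqref{eq:asym}, divide by $\hbar$, and let $\al\to1$. We get
$$\sum_{b\text{ not internal}}\frac{\delta_b}{v_{r(b)}-v_{s(b)}}=0,$$
where the row of $b$ meets $D_{r(b)}$ and its column meets $D_{s(b)}$, so that $r(b)<s(b)$. The functions $1/(v_r-v_s)$ with $r<s$ are linearly independent. Hence the $\delta_b$ of the non-internal boxes sum to zero.

The constant terms give $\gamma=\sum_\D c_\D\prod_{b\text{ internal}}(\bar h_b-\epsilon_\D(b)\hbar/2)$. Staircases are self-conjugate, so by \eqref{eq:dual} the quotient $\gamma/\prod_{b\text{ internal}}\bar h_b$ is invariant under $\al\mapsto1/\al$. Its derivative at $\al=1$ therefore vanishes. This says that $\sum_{b\text{ internal}}\delta_b/h_b=0$, where $h_b$ is the hook length. Every $h_b$ is odd, so $h_b^{-1}\equiv h_b\pmod 4$, and
$$0\equiv\sum_{b\text{ internal}}\delta_bh_b\equiv\sum_{b\text{ internal}}\delta_b+\clmn\sum_{b\text{ internal}}(h_b-1)\pmod4.$$
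The last term is divisible by $4$ if $\clmn$ is even. If $\clmn$ is odd, the off-diagonal hook lengths come in equal pairs by symmetry, and the diagonal ones do so by Lemma \ref{lem:parity}. The last term is then again divisible by $4$. Hence $\sum_b\delta_b\equiv0\pmod4$, and the weight is even.
\end{proof}

\section{Proof of Positivity for Hooks}\label{sec:hook}

Let $n=|\la|-|\mu|\geq1$. We first compute the effect of multiplying by $Q_pe_{n-p}$. We then recognize the answer as a multidegree and apply Lemma \ref{lem:pm}.

\subsection{A Row Times a Column}
By \eqref{eq:pieri}, $\ab{J_\mu Q_pe_{n-p},J_\la}=0$ if $\la/\mu$ contains a $2\times2$ square. Assume that it does not, so its components $D_1,\ldots,D_m$ are ribbons. Call the top right box of $D_r$ its \emph{head} and the bottom left box its \emph{tail}, and let $z_r$ and $w_r$ be their contents.

Every box other than a head has a neighbor in $\la/\mu$ either to its right or above it, but not both. Let $p_0$ and $q_0$ be the numbers of boxes of these two kinds. Then
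\begin{equation}\label{eq:p0}
p_0+q_0+m=n,\qquad \sum_r(z_r-w_r)=p_0\al+q_0.
\end{equation}

We single out $m^2$ \emph{special boxes} $b_{rs}$. For $r\leq s$, let $b_{rs}$ be the box of $\la$ in the row of the head of $D_r$ and the column of the tail of $D_s$. For $r>s$, let $b_{rs}$ be the box of $\mu$ in the row of the tail of $D_s$ and the column of the head of $D_r$. By \eqref{eq:hookcont},
\begin{equation}\label{eq:special}
(z_r-w_s+\al,\;w_s-z_r-1)=
\begin{cases}
\big(h^*_\la(b_{rs}),\,-h_*^\la(b_{rs})\big)&\text{if }r\leq s,\\
\big(-h_*^\mu(b_{rs}),\,h^*_\mu(b_{rs})\big)&\text{if }r>s.
\end{cases}
\end{equation}

Let $\mathcal R_0$ be the set of rows meeting $\la/\mu$. Let $\mathcal C_0$ be the set of columns which meet $\la/\mu$ but contain no head. Assign hooks as follows.
\begin{itemize}
\item $(i,j)\in\la$ gets its lower hook if $i\notin\mathcal R_0$ or $j-1\in\mathcal C_0$, and its upper hook otherwise.
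\item $(i,j)\in\mu$ gets its upper hook if $i\notin\mathcal R_0$ or $j\in\mathcal C_0$, and its lower hook otherwise.
\end{itemize}
The special boxes get upper hooks in $\la$ and lower hooks in $\mu$. Let $\mathcal H$ be the product of the hooks assigned to the \emph{non-special} boxes. Finally, put
$$\Phi_k=\sum_{\substack{S\subset\{1,\ldots,m\}\\|S|=k}}\ \prod_{r\in S}\prod_{s=1}^m(z_r-w_s+1)\prod_{r\notin S}\prod_{s=1}^m(z_r-w_s+\al)\prod_{r\in S,\,s\notin S}\frac{z_r-z_s+\hbar}{z_r-z_s}.$$
Sums of this type expand the Izergin--Korepin determinant, which also occurs in the Pieri rules for Jack polynomials in superspace \cite{GJL}.

\begin{prop}\label{prop:rowcol}
$\ab{J_\mu Q_pe_{n-p},J_\la}=(-1)^{\binom m2}\,\mathcal H\,\Phi_{p-p_0}$.
\end{prop}

\begin{proof}
We sum over all $\ka$ such that $\ka/\mu$ is a horizontal strip and $\la/\ka$ is a vertical strip. A box with a right neighbor must lie in $\ka$, a box with an upper neighbor must not, and the heads are free. So $\ka$ is determined by the set $S$ of heads it contains, and $|S|=p-p_0$. Let $\mathcal C$ be the set of columns meeting $\ka/\mu$, and $\mathcal R$ the set of rows meeting $\la/\ka$. By \eqref{eq:pieri}, the term of $\ka$ is
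$$\Pi(S)=\prod_{j\in\mathcal C}\frac{\phi_\ka(i,j)}{\phi_\mu(i,j)}\prod_{i\notin\mathcal R}\frac{\phi_\la(i,j)}{\phi_\ka(i,j)},$$
where both products run over boxes $(i,j)$.

First let $S=\emptyset$, so that $\mathcal C=\mathcal C_0$ and $\mathcal R=\mathcal R_0$. A box with $i\notin\mathcal R_0$ contributes $\phi_\la/\phi_\mu$. For $i\in\mathcal R_0$ and $j\in\mathcal C_0$ we have $\ka_i=\la_i-1$ and $\ka'_j=\la'_{j+1}$, so $\phi_\ka(i,j)=\phi_\la(i,j+1)$. Hence $H_*^\mu H^*_\la\Pi(\emptyset)$ is the product of all the assigned hooks, and by \eqref{eq:special},
\begin{equation}\label{eq:empty}
H_*^\mu H^*_\la\,\Pi(\emptyset)=(-1)^{\binom m2}\,\mathcal H\prod_{r,s}(z_r-w_s+\al).
\end{equation}

Next, add the head of $D_r$ to $\ka$, where $r\notin S$, and call the result $\ka^+$. The column of this head joins $\mathcal C$ and its row leaves $\mathcal R$. The ratio $\Pi(S\cup\{r\})/\Pi(S)$ is the product of the following factors:
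\begin{itemize}
\item $\phi_\la$ at the head itself;
\item at each box to its left, $\phi_\la/\phi_\ka$ if the column is in $\mathcal C$, and $\phi_\la/\phi_{\ka^+}$ if not;
\item at each box above it, $\phi_{\ka^+}/\phi_\mu$ if the row is in $\mathcal R$, and $\phi_\ka/\phi_\mu$ if not.
\end{itemize}
Columns and rows which miss $\la/\mu$ contribute $1$. For the others we use \eqref{eq:hookcont}. Write
$$f(v)=\frac{v+1}{v+\al},\qquad
\theta_s=\begin{cases}(z_r-z_s)/(z_r-z_s-\hbar)&\text{if }s\in S,\\ (z_r-z_s+\hbar)/(z_r-z_s)&\text{if }s\notin S,\end{cases}$$
and note that $f(-v-\al-1)=1/f(v)$.

Let $s\geq r$, and let $v_1=w_s,v_2,\ldots,v_d$ be the contents of the bottom boxes of the columns of $D_s$, from left to right. For $t<d$, the $t$th column is in $\mathcal C$ and ends in $\ka$ at content $v_{t+1}-\al$. It contributes $f(z_r-v_t)/f(z_r-v_{t+1})$. The last column contributes $f(z_r-v_d)$ if $s=r$. If $s>r$, this is further divided by $f(z_r-z_s-\al)$ when $s\in S$, and by $f(z_r-z_s-1)$ when $s\notin S$. In both cases it is multiplied by $\theta_s$.

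Let $s<r$, and let $v_1=w_s,v_2,\ldots,v_d$ be the contents of the leftmost boxes of the rows of $D_s$, from bottom to top. In the $t$th row, $1/\phi_\mu=f(z_r-v_t)$. For $t<d$, the row is in $\mathcal R$ and ends in $\ka^+$ at content $v_{t+1}-\al-1$, so $\phi_{\ka^+}=1/f(z_r-v_{t+1})$. In the top row, the numerator is $f(z_s-z_r-1)$ when $s\in S$, and $f(z_s-z_r-\al)$ when $s\notin S$. In both cases it equals $\theta_s$.

All of these products telescope, and we find
$$\frac{\Pi(S\cup\{r\})}{\Pi(S)}=\prod_{s=1}^m f(z_r-w_s)\prod_{s\neq r}\theta_s.$$
The summands of the $\Phi_k$ have the same ratios. The proposition now follows from \eqref{eq:empty} and \eqref{eq:JP}.
\end{proof}

For $0\leq p\leq n-1$, define
$$\hat J_p=\frac{J_{(p+1,1^{n-p-1})}}{p!\,(n-p-1)!\,\al^p},$$
and put $\hat J_{-1}=\hat J_n=0$. Take $\mu=\emptyset$ in the proposition. Then $\la$ must be a hook, $m=1$, and $\mathcal H$ consists of the lower hooks of the arm and the upper hooks of the leg. Moreover, $\Phi_0$ and $\Phi_1$ are the upper and lower hooks of the box $(1,1)$. Dividing by $j_\la$, we recover the known relation (see \cite[\S10]{LS})
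\begin{equation}\label{eq:kerov}
\hat J_{p-1}+\hat J_p=(p\al+n-p)\,Q_pe_{n-p}\qquad(0\leq p\leq n).
\end{equation}

\subsection{Circular Complexes}
Let $V_1$ and $V_2$ be representations of $T$ with weights $z_1,\ldots,z_m$ and $w_1,\ldots,w_m$. Let $V$ be the space of pairs of linear maps $A:V_2\to V_1$ and $B:V_1\to V_2$. We twist the action by $\al$ on $A$ and by $-1$ on $B$, so that the directions of the entries $A_{rs}$ and $B_{sr}$ have the two weights in \eqref{eq:special}.

The pairs with $AB=0$ and $BA=0$ are called \emph{circular complexes} \cite{St}. Those with $\rk A=k$ and $\rk B=k'$, where $k+k'\leq m$, form a single orbit of $GL(V_1)\times GL(V_2)$, of dimension $m^2-(m-k-k')^2$. Its closure $C(k,k')$ is given by $\rk A\leq k$ and $\rk B\leq k'$. Put
$$\Lambda_k=C(k,m-k),\qquad \Delta_k=C(k,m-1-k),$$
and take these to be empty if a rank is negative. When nonempty, they have dimensions $m^2$ and $m^2-1$.

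\begin{lem}\label{lem:circ}
For every integer $k$, with $p=p_0+k$, we have
$$[\Lambda_k]=(-1)^k\Phi_k,\qquad [\Delta_{k-1}]-[\Delta_k]=(p\al+n-p)\,[\Lambda_k].$$
\end{lem}

\begin{proof}
We may assume $0\leq k\leq m$. Over the Grassmannian of $k$-dimensional subspaces $U\subset V_1$, consider the vector bundle of pairs $(A,B)$ with $\im A\subset U\subset\ker B$. It has rank $m^2$. On its total space, $AB$ is a section of $\Hom(V_1/U,U)$, twisted by $\hbar$. Every component of the zero scheme of this section has dimension at least $m^2$.

The part of the zero scheme over the orbit with ranks $(k-i,m-k-j)$ has dimension $m^2-(i+j)^2+ij$. So there is only one component, and it is birational to $\Lambda_k$. It is generically reduced, because $B\mapsto AB$ is surjective when $\im A=U$. Localizing on the Grassmannian gives
$$[\Lambda_k]=\sum_{|S|=k}\ \prod_{r\in S}\prod_s(w_s-z_r-1)\prod_{r\notin S}\prod_s(z_r-w_s+\al)\prod_{r\in S,\,s\notin S}\frac{z_r-z_s+\hbar}{z_s-z_r},$$
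which is $(-1)^{km+k(m-k)}\Phi_k=(-1)^k\Phi_k$.

On the open orbit of $\Lambda_k$, the maps $A$ and $B$ induce isomorphisms $\bar A:V_2/\ker A\to\im A$ and $\bar B:V_1/\im A\to\ker A$. Together they define an isomorphism
$$t=\det\bar A/\det\bar B:\ \det V_2\to\det V_1.$$
This is an equivariant rational map from $\Lambda_k$ to a line of weight $\sum_r(z_r-w_r)+k\al+m-k$. By \eqref{eq:p0}, that weight is $p\al+n-p$.

The open set $\rk A=k$ in $\Lambda_k$ is a vector bundle over the matrices of rank $k$, with fiber coordinate $\bar B$. There $t$ has a simple pole along $\Delta_k$ and no other zeros or poles. In the same way, on the open set $\rk B=m-k$, its divisor is $\Delta_{k-1}$. These two open sets cover $\Lambda_k$ outside codimension $4$. The second identity now follows from (M3).
\end{proof}

\begin{prop}\label{prop:hookformula}
Let $\nu=(p+1,1^q)$. If $\la/\mu$ contains a $2\times2$ square, then $\glmn=0$. Otherwise, with $k=p-p_0$,
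$$\glmn(\al)=(-1)^{\binom m2+k+1}\,p!\,q!\,\al^p\;\mathcal H\;[\Delta_k].$$
\end{prop}

\begin{proof}
By \eqref{eq:kerov}, $\hat J_p$ is a linear combination of the $Q_ie_{n-i}$, which gives the first statement. For the second, consider the two sequences
$$\ab{J_\mu\hat J_p,J_\la}\qquad\text{and}\qquad(-1)^{\binom m2+p-p_0+1}\,\mathcal H\,[\Delta_{p-p_0}].$$
Both vanish at $p=-1$. In both, the terms at $p-1$ and $p$ add up to $(-1)^{\binom m2}(p\al+n-p)\mathcal H\Phi_{p-p_0}$. For the first sequence this is \eqref{eq:kerov} with Proposition \ref{prop:rowcol}, and for the second it is Lemma \ref{lem:circ}. So the sequences are equal.
\end{proof}

At $\al=1$ the summands of $\Phi_k$ are all equal, and the same recursion gives the classical value $\clmn=\binom{m-1}{k}$.

\subsection{The Dimension Estimate}
By \eqref{eq:special}, we have $V=V^+\oplus V^-$, where
\begin{align*}
V^+&=\{A\text{ upper triangular},\ B\text{ strictly upper triangular}\},\\
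V^-&=\{A\text{ strictly lower triangular},\ B\text{ lower triangular}\}.
\end{align*}
The weights of $V^+$ are the upper hooks of the special boxes, and the weights of $V^-$ are the negatives of their lower hooks.

\begin{lem}\label{lem:dim}
The circular complexes in $V^+$ with $\rk A=k$ and $\rk B=k'$ form a set of dimension at most
$$\binom m2+k-\binom\delta2,\qquad\text{where }\delta=m-k-k'.$$
\end{lem}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. A complex of size $m+1$ is obtained from its upper left corner $(A,B)$, of size $m$ and ranks $(k,k')$, in two steps.

We first choose the new column of $B$, which lies in $\ker A$. There are $k'$ parameters if the rank of $B$ stays the same, and at most $m-k$ if it increases. We then choose the new column of $A$, which lies in the kernel of the enlarged $B$. There are $k$ parameters if the rank of $A$ stays the same. If it increases, there are at most $m+1$ minus the new rank of $B$. The four cases are as follows.
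\begin{center}
\begin{tabular}{|l||c|c|c|c|}
\hline
ranks that increase & neither & $B$ only & $A$ only & both\\
\hline
parameters, at most & $m-\delta$ & $m$ & $m+1$ & $m+\delta$\\
\hline
new value of $\delta$ & $\delta+1$ & $\delta$ & $\delta$ & $\delta-1$\\
\hline
\end{tabular}
\end{center}
In each case, the bound on the number of parameters equals the increase in $\binom m2+k-\binom\delta2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hook}]
By Proposition \ref{prop:hookformula}, we may assume that $\la/\mu$ has no $2\times2$ square and that $0\leq k\leq m-1$. Lemma \ref{lem:dim} gives
$$\dim(\Delta_k\cap V^+)\leq d^+=\binom m2+k.$$
Applying it to the transposes $(B^{\mathsf T},A^{\mathsf T})$ gives
$$\dim(\Delta_k\cap V^-)\leq d^-=\binom m2+m-1-k.$$
Since $d^++d^-=m^2-1=\dim\Delta_k$, Lemma \ref{lem:pm} applies, with $\zeta$ the subgroup given by $\al=1$. Hence $[\Delta_k]$ is a sum of products of
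$$m^2-d^+=\binom{m+1}2-k$$
upper hooks and
$$m^2-d^-=\binom m2+k+1$$
negatives of lower hooks. The resulting sign cancels the one in Proposition \ref{prop:hookformula}. The factor $p!\,\al^p$ is the product of the upper hooks in the arm of $\nu$, and $q!$ is the product of the lower hooks in its leg. So $\glmn$ is a sum of products of hooks.

It remains to count. Each term has $(n-1)+(|\la|+|\mu|-m^2)+(m^2+1)=2|\la|$ factors. In the assignment defining $\mathcal H$, the number of lower hooks in $\la$ exceeds the number of upper hooks in $\mu$ by $p_0$, as one sees from the shift $(i,j)\mapsto(i,j+1)$ used for \eqref{eq:empty}. Thus $\mathcal H$ contains $|\la|-p_0-\binom{m+1}2$ upper hooks. Adding $p$ from $\nu$ and $\binom{m+1}2-k$ from $[\Delta_k]$ gives $|\la|$ upper hooks in all.
\end{proof}

\section{Further Directions}\label{sec:future}

\subsection{Positivity in General}
By Proposition \ref{prop:union} and Lemma \ref{lem:pm}, the conclusion of Theorem \ref{thm:hook} holds for any triple such that the tangent cone of $Z$ meets the positive and the negative weight spaces in dimension at most $|\la|$. This condition does not always hold.

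\begin{expl}
Let $\la/\mu$ consist of $n$ isolated boxes, so that $(A_0,B_0)=(0,0)$ and $W_\Sigma=W$. The corresponding condition on $W$ requires its attracting set at $w$ to have dimension at most $\binom{n+1}2$. As $\nu$ varies, these attracting sets cover the variety of commuting pairs $(A,B)$ with $A$ triangular and $B$ strictly triangular. For $n\geq6$ the triangular group has infinitely many orbits on strictly triangular matrices \cite{HR}, so this variety has dimension greater than $\binom{n+1}2$. The condition therefore fails for some $\nu$.
\end{expl}

This does not contradict Conjecture \ref{conj:stan}. It shows that a proof along these lines would have to control cancellation among terms of different signs.

\subsection{Explicit Rules and Macdonald Polynomials}
The integers in Theorem \ref{thm:rule}(a) are, up to sign, multiplicities in a degeneration of $W_\Sigma$, and it would be useful to have a combinatorial description of them. We also expect both theorems to have analogues for Macdonald polynomials, with multidegrees replaced by classes in equivariant $K$-theory, but we have not proved this.

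\begin{thebibliography}{99}

\bibitem{AM} P.~Alexandersson and R.~Mickler, \emph{New cases of the Strong Stanley Conjecture}, arXiv:2309.13870.

\bibitem{BG} P.~Bravi and J.~Gandini, \emph{Some combinatorial properties of skew Jack symmetric functions}, Electron. J. Combin. 29(2) (2022), P2.24.

\bibitem{Br} J.~Brian\c con, \emph{Description de $\mathrm{Hilb}^n\mathbb C\{x,y\}$}, Invent. Math. 41 (1977), 45--89.

\bibitem{Bri} M.~Brion, \emph{Equivariant Chow groups for torus actions}, Transform. Groups 2 (1997), 225--267.

\bibitem{CJ} W.~Cai and N.~Jing, \emph{Jack vertex operators and realization of Jack functions}, J. Algebraic Combin. 39 (2014), 53--74.

\bibitem{CO} E.~Carlsson and A.~Okounkov, \emph{Exts and vertex operators}, Duke Math. J. 161 (2012), 1797--1815.

\bibitem{FT} B.~Feigin and A.~Tsymbaliuk, \emph{Equivariant $K$-theory of Hilbert schemes via shuffle algebra}, Kyoto J. Math. 51 (2011), 831--854.

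\bibitem{FH} W.~Fulton and J.~Harris, \emph{Representation Theory: A First Course}, Springer, 1991.

\bibitem{GZ} A.~Garbali and P.~Zinn-Justin, \emph{Shuffle algebras, lattice paths and the commuting scheme}, arXiv:2110.07155.

\bibitem{GJL} J.~Gatica, M.~Jones and L.~Lapointe, \emph{Pieri rules for the Jack polynomials in superspace and the 6-vertex model}, arXiv:1712.02416.

\bibitem{Gr} I.~Grojnowski, \emph{Instantons and affine algebras I: the Hilbert scheme and vertex operators}, Math. Res. Lett. 3 (1996), 275--291.

\bibitem{Ha} R.~Hartshorne, \emph{Deformation Theory}, Springer, 2010.

\bibitem{HR} L.~Hille and G.~R\"ohrle, \emph{A classification of parabolic subgroups of classical groups with a finite number of orbits on the unipotent radical}, Transform. Groups 4 (1999), 35--52.

\bibitem{KS} F.~Knop and S.~Sahi, \emph{A recursion and a combinatorial formula for Jack polynomials}, Invent. Math. 128 (1997), 9--22.

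\bibitem{LS} M.~Lassalle and M.~Schlosser, \emph{Inversion of the Pieri formula for Macdonald polynomials}, Adv. Math. 202 (2006), 289--325.

\bibitem{LQW} W.-P.~Li, Z.~Qin and W.~Wang, \emph{The cohomology rings of Hilbert schemes via Jack polynomials}, CRM Proc. Lecture Notes 38 (2004), 249--258.

\bibitem{M} I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{MW} K.~Matveev and Y.~Wei, \emph{Factorization of certain Macdonald Littlewood-Richardson coefficients}, arXiv:2301.06500.

\bibitem{MO} D.~Maulik and A.~Okounkov, \emph{Quantum groups and quantum cohomology}, Ast\'erisque 408 (2019).

\bibitem{Mi1} R.~Mickler, \emph{The Stanley conjecture revisited}, arXiv:2401.01582.

\bibitem{Mi2} R.~Mickler, \emph{Hidden structure of Jack Littlewood-Richardson coefficients}, arXiv:2605.10608.

\bibitem{Mi3} R.~Mickler, \emph{Congruences of shifted Jack Littlewood-Richardson coefficients}, arXiv:2606.17822.

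\bibitem{MS} E.~Miller and B.~Sturmfels, \emph{Combinatorial Commutative Algebra}, Springer, 2005.

\bibitem{N2} H.~Nakajima, \emph{Jack polynomials and Hilbert schemes of points on surfaces}, arXiv:alg-geom/9610021.

\bibitem{N1} H.~Nakajima, \emph{Lectures on Hilbert Schemes of Points on Surfaces}, American Mathematical Society, 1999.

\bibitem{Na} Y.~Naqvi, \emph{A product formula for certain Littlewood-Richardson coefficients for Jack and Macdonald polynomials}, arXiv:1406.3391.

\bibitem{S} R.~P.~Stanley, \emph{Some combinatorial properties of Jack symmetric functions}, Adv. Math. 77 (1989), 76--115.

\bibitem{St} E.~Strickland, \emph{On the conormal bundle of the determinantal variety}, J. Algebra 75 (1982), 523--537.

\end{thebibliography}

\end{document}
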